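\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{Stable lengths of multitwists of arbitrary chirality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a lower bound for the commutator and torsion lengths of products of
commuting Dehn twists, with no restriction on the signs of the exponents and
with the optimal order of dependence on the genus. It determines the stable
lengths of all such products up to a factor logarithmic in the genus, and up to
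an absolute constant unless the exponents oscillate.
\end{abstract}

\maketitle

\section{Introduction}

For an element $g$ of a group $G$, let $c(g)$ and $t(g)$ be the least numbers of
commutators, respectively of torsion elements, with product $g$, and let
$\Vert g\Vert_{C}$ and $\Vert g\Vert_{T}$ be the corresponding stable lengths. A
homogeneous quasi-homomorphism $\varphi\colon G\rightarrow\R$ with defect
$D(\varphi)$ and with $\varphi(g)\neq 0$ gives the estimates
\begin{equation}\label{e:basic}
n\cdot|\varphi(g)|\leq (2c(g^{n})-1)\cdot D(\varphi) \ , \qquad
n\cdot|\varphi(g)|\leq (t(g^{n})-1)\cdot D(\varphi) \ ,
\end{equation}
see~\cite{B,K}. To use them for a whole sequence of groups, one has to know how
the defects grow along the sequence.

We are concerned with the mapping class groups $\Gamma_{h}$ of closed oriented
surfaces $\Sigma_{h}$ of genus $h\geq 2$. An essential simple closed curve has
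\emph{type} $0$ if it is non-separating, and type $j$, where $1\leq j\leq h/2$,
if it bounds a subsurface of genus $j$. A \emph{multitwist} is a product
$g=\prod t_{a_{i}}^{n_{i}}$ of powers of right-handed Dehn twists along disjoint
essential curves. Let $k_{j}$ be the sum of the exponents $n_{i}$ over the curves
of type $j$. When all the $n_{i}$ are positive, Kotschick~\cite{K} proved
\begin{equation}\label{e:old}
c(g^{n})\geq 1+\frac{n}{6(3h-1)}\sum_{j}k_{j} \ .
\end{equation}
His proof uses symplectic Lefschetz fibrations, and so cannot accommodate twists
of both signs. He also observed that twists of the same type and of opposite
signs can cancel.

We show that, up to an absolute constant, this cancellation is all that is lost
when the signs are arbitrary. Every multitwist satisfies
\begin{equation}\label{e:new}
\Vert g\Vert_{C}\geq\frac{L(g)}{10^{5}\,h} \ , \qquad\text{where}\qquad
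L(g)=\sum_{j}|k_{j}|+\max_{j}\, j\,|k_{j}| \ .
\end{equation}
The first term of $L(g)$ comes from the fact that the values of a homogeneous
quasi-homomorphism on the different types of Dehn twists can be prescribed
arbitrarily in $[-1,1]$, with a defect that is linear in $h$. The second term can
exceed the first by a factor of $h/2$. That $\Vert g\Vert_{C}$ is positive
exactly when some $k_{j}$ is non-zero is part of a theorem of
Bestvina--Bromberg--Fujiwara~\cite{BBF2}, whose lower bound depends on the genus
in an unspecified way.

The geometric input is in Section~\ref{s:twist}. Its main point is that twisting
numbers of laminations, which are usually compared only up to bounded errors,
agree exactly outside a set of curves whose size is linear in $h$. The
quasi-homomorphisms are constructed in Section~\ref{s:qmorph}. In
Section~\ref{s:map} we deduce~\eqref{e:new} and prove an upper bound. It shows
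that $L(g)/h$ is the true order of both stable lengths if, for instance, the
sequence $|k_{j}|$ is unimodal or has boundedly many non-zero terms. In general a
factor of order at most $\log h$ remains between the two bounds. Our numerical
constant is much worse than the one in~\eqref{e:old}; see Remark~\ref{r:open}.

\section{Twisting numbers}\label{s:twist}

Fix a hyperbolic metric on $\Sigma_{h}$, and let $\cS$ be the set of simple
closed geodesics, called curves from now on. Almost every measured lamination is
uniquely ergodic~\cite{Ma} and has a complement consisting of $4h-4$ ideal
triangles. Choose such a lamination whose projective class is not among the
countably many fixed points of pseudo-Anosov classes, and let $\Lambda$ be its
$\Gamma_{h}$-orbit. The elements of $\Lambda$ are minimal and cross every curve.
A mapping class preserving the support of one of them has finite order, and hence
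preserves the measure. Thus distinct $\lambda,\mu\in\Lambda$ have distinct
supports.

We use the following standard facts about such a pair, see~\cite{GM,Le}. Only
finitely many curves $a$ have $i(\lambda,a)+i(\mu,a)$ below a given bound. There
is a quadratic differential $q(\lambda,\mu)$ whose horizontal and vertical
foliations straighten to $\lambda$ and $\mu$. It has $4h-4$ simple zeros, and no
horizontal or vertical saddle connections. In the universal cover, its
non-singular leaves correspond to the leaves of $\lambda$ and $\mu$ which are not
sides of complementary triangles. These leaves are dense, and the correspondence
preserves crossings. Each zero corresponds to a triangle of $\lambda$ and to a
triangle of $\mu$, and the vertices of these two triangles alternate on the
circle at infinity.

\subsection{Slopes}

The material of this subsection is a signed form of the annular projections of
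Masur--Minsky~\cite{MM}, of Behrstock's inequality~\cite{Be}, and of the ordering
used in~\cite{BBF1}. We give proofs because the constants must not depend on $h$.

Let $\tilde a$ be a lift of $a\in\cS$, and $\gamma$ a generator of its stabiliser
in $\pi_{1}(\Sigma_{h})$. Orthogonal projection to $\tilde a$ identifies each of
the two arcs at infinity bounded by its endpoints with $\R$, scaled so that
$\gamma$ acts by adding $1$. A geodesic $\ell$ crossing $\tilde a$ has endpoints
$u$ and $v$ in these arcs, and \emph{slope} $v-u$. The sign is chosen so that
right-handed twisting increases slopes. If $\ell'$ has endpoints $u'$ and $v'$,
then $\gamma^{k}\ell$ crosses $\ell'$ exactly when $k$ is strictly between $u'-u$
and $v'-v$. Let $n(\ell,\ell')$ be the number of such $k$, taken with the sign of
$(v'-u')-(v-u)$. It is within $1$ of this difference of slopes.

Suppose that $X,Y\in\cS\cup\Lambda$ cross $a$. The slopes of the lifted leaves of
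$X$ which cross $\tilde a$ span an interval of length at most $1$. Call its
midpoint $x_{a}(X)$, and set
$$
\delta_{a}(X,Y)=x_{a}(Y)-x_{a}(X) \ , \qquad d_{a}(X,Y)=|\delta_{a}(X,Y)| \ .
$$
Let $M_{a}(X,Y)$ and $N_{a}(X,Y)$ be the maxima of $n(\ell,\ell')$ and of
$|n(\ell,\ell')|$ over the leaves $\ell$ of $X$ and $\ell'$ of $Y$ crossing
$\tilde a$. These integers are invariant under the action of $\Gamma_{h}$ on the
triples $(a,X,Y)$, and
\begin{equation}\label{e:M}
|M_{a}(X,Y)-\delta_{a}(X,Y)|\leq 2 \ .
\end{equation}
In particular $\delta$ is invariant up to an error of $4$. For
$\lambda\in\Lambda$, and for $b\neq a$ disjoint from $a$, we have
\begin{equation}\label{e:twist}
|\delta_{a}(\lambda,t_{a}^{n}\lambda)-n|\leq 2 \ , \qquad
d_{b}(\lambda,t_{a}^{n}\lambda)\leq 2 \ .
\end{equation}
Indeed, a suitable lift of $t_{a}^{n}$ acts on the two arcs by homeomorphisms
commuting with the unit translation. Their translation numbers are $0$ and $n$ in
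the first case, and both vanish in the second.

\begin{lem}\label{l:int}
If $X,Y\in\cS\cup\Lambda$ cross $a$, then
$i(X,Y)\geq (d_{a}(X,Y)-4)\cdot i(X,a)\cdot i(Y,a)$.
\end{lem}
\begin{proof}
If $a$ has length $l$, it has an embedded collar of half-width $w$, where
$\sinh w\cdot\sinh (l/2)=1$. A geodesic ray leaving the lifted collar projects to
a segment of $\tilde a$ of length at most $l/2$. Thus, if slopes are measured
between the two boundary components of the collar, they change by at most $1$.
For an arc of $X$ and an arc of $Y$ traversing the collar they then differ by at
least $d_{a}(X,Y)-3$, so that the arcs meet at least $d_{a}(X,Y)-4$ times. Now
integrate over all pairs of arcs.
\end{proof}

For crossing curves $a,b$ and $\lambda\in\Lambda$ it follows that
\begin{equation}\label{e:Be}
d_{a}(\lambda,b)>5 \quad\Longrightarrow\quad i(\lambda,a)<i(\lambda,b)
\quad\Longrightarrow\quad d_{b}(\lambda,a)\leq 5 \ .
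\end{equation}

\begin{lem}\label{l:order}
Let $a$ and $b$ be crossing curves with $d_{a}(\lambda,\mu)>10$ and
$d_{b}(\lambda,\mu)>10$, labelled so that $i(\lambda,a)\leq i(\lambda,b)$. Then
$$
i(\lambda,a)<i(\lambda,b) \ , \quad i(\mu,b)<i(\mu,a) \ , \quad
d_{a}(b,\mu)\leq 5 \ , \quad d_{b}(\lambda,a)\leq 5 \ .
$$
Moreover, every $\nu\in\Lambda$ satisfies $d_{a}(\mu,\nu)\leq 10$ or
$d_{b}(\lambda,\nu)\leq 10$.
\end{lem}
\begin{proof}
By~\eqref{e:Be} we have $d_{b}(\lambda,a)\leq 5$, so $d_{b}(\mu,a)>5$. This gives
$i(\mu,b)<i(\mu,a)$ and $d_{a}(\mu,b)\leq 5$. Hence $d_{a}(\lambda,b)>5$, and
$i(\lambda,a)<i(\lambda,b)$. The last claim holds because one of $d_{a}(\nu,b)$
and $d_{b}(\nu,a)$ is at most $5$.
\end{proof}
In this situation we say that $a$ \emph{precedes} $b$ for the pair
$(\lambda,\mu)$.

\begin{lem}\label{l:finite}
Let $\lambda,\mu,\nu\in\Lambda$ be distinct, and consider the curves with
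$d_{a}(\lambda,\mu)\geq 5$. For each $\eps>0$ only finitely many of them satisfy
both $i(\lambda,a)\geq\eps$ and $i(\mu,a)\geq\eps$. Further, $i(\nu,a)$ has a
positive lower bound on all of them.
\end{lem}
\begin{proof}
By Lemma~\ref{l:int} these curves satisfy
$i(\lambda,a)\cdot i(\mu,a)\leq i(\lambda,\mu)$, which implies the first claim.
One of the two factors is at most $\sqrt{i(\lambda,\mu)}$, so only finitely many
of the curves have $i(\nu,a)\leq 1$.
\end{proof}

\subsection{Exact equality of twisting numbers}

The next result is the source of the linear bound on the defects. The empty
rectangles in its proof are those which define veering triangulations,
compare~\cite{Gu}.

\begin{prop}\label{p:key}
For distinct $\lambda,\mu,\nu\in\Lambda$ there are at most $18(h-1)$ curves $a$
with
$$
N_{a}(\lambda,\mu)>N_{a}(\lambda,\nu)\geq 6 \ .
$$
\end{prop}
\begin{proof}
We shall associate to these curves distinct saddle connections of
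$q(\lambda,\mu)$ with disjoint interiors. That suffices, because such a family
extends to a triangulation with $4h-4$ vertices, which has $18(h-1)$ edges.

We work in the universal cover. Let $\cT$ be the space of horizontal leaves. This
is the $\R$-tree dual to $\lambda$, and $\pi_{1}(\Sigma_{h})$ acts on it freely.
Non-singular vertical leaves project isometrically to lines in $\cT$. Call a
point of $\cT$ regular if it is a non-singular leaf. Call a segment with regular
endpoints \emph{$\mu$-legal} if some leaf of $\mu$ crosses both endpoints; this
means that it lies in the image of a non-singular vertical leaf. Define
$\nu$-legal segments using the leaves of $\nu$. Legality passes to translates,
and to subsegments with regular endpoints.

Let $\tilde a$ and $\gamma$ be as above, and write $|\gamma|$ for the translation
length in $\cT$. A regular point is on the axis of $\gamma$ if and only if the
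corresponding leaf crosses $\tilde a$. For $m\geq 1$ we have
\begin{equation}\label{e:legal}
N_{a}(\lambda,\mu)>m \quad\Longleftrightarrow\quad
[z,\gamma^{m}z] \text{ is $\mu$-legal for some regular $z$ on the axis,}
\end{equation}
and likewise for $\nu$. For the forward implication note that crossing is an open
condition. For the converse note that a leaf of $\mu$ crossing $z$ and
$\gamma^{m}z$ must cross $\tilde a$, as otherwise it would cross its own
translate by $\gamma$. We also use the following consequence of the Gauss--Bonnet
formula:
\begin{itemize}
\item[$(*)$] Two distinct segments of non-singular vertical leaves which project
onto the same segment with regular endpoints are opposite sides of a Euclidean
rectangle without zeros.
\end{itemize}

Now let $a$ be one of the curves to be counted. Put
$m=N_{a}(\lambda,\mu)-1\geq 6$, and choose a $\mu$-legal segment
$I=[z,\gamma^{m}z]$ on the axis. By~\eqref{e:legal} it is not $\nu$-legal.
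However, the axis does contain a $\nu$-legal segment of length $5|\gamma|$. So
all its segments with regular endpoints and of length at most $2|\gamma|$ are
$\nu$-legal.

Let $R$ be the closure of the union of all segments of non-singular vertical
leaves with image $I$. By $(*)$ this is a Euclidean rectangle, of finite width
because horizontal half-leaves are dense in $\Sigma_{h}$. Since it cannot be
widened, each of its vertical sides contains a zero, and this zero is unique.
Take one of the segments $v$ defining $R$. The leaf through $\gamma v$ misses
$R$, because $I\cup\gamma I$ is not $\mu$-legal. Applying $(*)$ to $v$ and
$\gamma v$ over $I\cap\gamma I$, we see that one vertical side of $R$ has no zero
over $[\gamma z,\gamma^{m}z]$. Its zero therefore lies over $(z,\gamma z)$. Using
$\gamma^{-1}v$ we find a zero over $(\gamma^{m-1}z,\gamma^{m}z)$, necessarily on
the other side. Let $\sigma\subset R$ be the saddle connection joining these two
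zeros, and $W$ its image in $\cT$. Then $W$ is in the interior of $I$, and
$|W|\geq (m-2)|\gamma|$. Another application of $(*)$ gives:
\begin{itemize}
\item[$(**)$] A non-singular vertical leaf whose image contains a neighbourhood
of $W$ in $I$ passes through $R$. Its image therefore contains all of $I$.
\end{itemize}

Let $a'\neq a$ be a second curve to be counted, with the corresponding objects
marked by primes. Suppose that the images of $\sigma$ and $\sigma'$ in
$\Sigma_{h}$ have a common interior point. We may choose the lifts so that
$\sigma$ and $\sigma'$ themselves have one. A non-singular vertical leaf $\ell$
close to this point passes through $R$ and $R'$, so its image contains $I$ and
$I'$.

We claim that one of $W$, $W'$ contains the other. Draw the rectangles $Q$, $Q'$
with diagonals $\sigma$, $\sigma'$ in flat coordinates centred at the common
point. Neither contains a zero other than the ends of its diagonal. If $Q$
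reached higher than $Q'$, and $Q'$ reached lower than $Q$, then the upper end of
$\sigma'$ would lie beyond a vertical side of $Q$, and the lower end of $\sigma$
beyond a vertical side of $Q'$. If the diagonals slope in opposite directions,
these two ends are on the same side of the vertical axis, and each would be
further from it than the other. If they slope in the same direction, each
diagonal would be flatter than the other. This proves the claim, and by symmetry
we may assume $W'\subset W$.

The axes of $\gamma$ and $\gamma'$ both contain $W'$. If they overlapped in a
length greater than $|\gamma|+|\gamma'|$, a commutator of $\gamma^{\pm 1}$ and
$\gamma'$ would fix a point of $\cT$. Then $\gamma$ and $\gamma'$ would commute,
contrary to $a\neq a'$. Hence $(m'-2)|\gamma'|\leq|\gamma|+|\gamma'|$, and
$$
|I'|=m'|\gamma'|\leq\frac{m'}{m'-3}\,|\gamma|\leq 2|\gamma| \ .
$$
The segment $I\cap I'$ is a neighbourhood of $W'$ in $I'$, and lies on the axis
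of $\gamma$. Choose $k$ so that $\gamma^{k}(I\cap I')$ meets
$[\gamma^{2}z,\gamma^{3}z]$. This translate is then contained in $I$, and so in
the image of $\ell$. By $(**)$, applied to $\gamma^{k}R'$, the image of $\ell$
contains $\gamma^{k}I'$. In view of its length and position, $\gamma^{k}I'$ is
contained in $I$. Thus it is $\nu$-legal, whereas $I'$ is not. This contradiction
completes the proof.
\end{proof}

\subsection{Triangles and separating curves}

Fix $j$ with $1\leq j\leq h/2$, and let $\Delta$ be a complementary triangle of
$\lambda\in\Lambda$. Every curve $a$ cuts $\Delta$ into one hexagon and
infinitely many quadrilaterals. Let $\cO_{\Delta}$ be the set of curves $a$ of
type $j$ for which this hexagon lies in a component of $\Sigma_{h}\setminus a$ of
genus $j$. Gaster--Greene--Vlamis~\cite{GGV} use a similar device to colour
separating curves. Put $p_{j}=4j-2$ if $j<h/2$, and $p_{j}=4h-4$ if $j=h/2$.

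\begin{lem}\label{l:tri}
Any two distinct curves in $\cO_{\Delta}$ cross. Each curve of type $j$ belongs
to $\cO_{\Delta}$ for exactly $p_{j}$ triangles $\Delta$ of $\lambda$. If
$\Delta$ and $\Delta'$ are the triangles of $\lambda$ and $\mu$ corresponding to
one zero of $q(\lambda,\mu)$, then $\cO_{\Delta}$ and $\cO_{\Delta'}$ contain the
same curves with $d_{a}(\lambda,\mu)>1$.
\end{lem}
\begin{proof}
Distinct curves of type $h/2$ always cross. For $j<h/2$, distinct disjoint curves
of type $j$ bound disjoint subsurfaces of genus $j$, while their hexagons in
$\Delta$ overlap. This proves the first statement. In a subsurface of genus $j$
bounded by $a$, choose one arc of $\lambda$ from each parallelism class. These
arcs cut the subsurface into hexagons, and since its Euler characteristic is
$1-2j$, there are $4j-2$ of them. This proves the second statement.

For the third, pass to the universal cover. The hexagon of a triangle lies on
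that side of any lift $\tilde a$ which contains at least two of its vertices.
Suppose that for some lift these sides are different for $\Delta$ and $\Delta'$.
As the vertices alternate, one arc at infinity contains vertices $u_{1}<u<u_{2}$
and the other contains vertices $v_{1}<v<v_{2}$, the two triangles being
$(u_{1},u_{2},v)$ and $(u,v_{1},v_{2})$. Then $v-u$ lies between the slopes of
two leaves of $\lambda$, and also between the slopes of two leaves of $\mu$.
Hence $d_{a}(\lambda,\mu)\leq 1$.
\end{proof}

\section{Quasi-homomorphisms}\label{s:qmorph}

We shall add up twisting numbers in two different ways, and first isolate what
they have in common. Call a curve $a$ \emph{long} for the ordered pair
$(\lambda,\mu)$ if $\delta_{a}(\lambda,\mu)\geq 40$. We write
$x_{+}=\max(x,0)$.

\begin{defn}
Let $y\colon\cS\rightarrow\R$ depend only on the type. A \emph{counting function}
with weight $y$ and error $E$ assigns a real number $V(\lambda,\mu;F)$ to
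distinct $\lambda,\mu\in\Lambda$ and finite $F\subset\cS$, subject to the
following conditions. Here $\approx$ denotes equality up to an error of at most
$E$.
\begin{enumerate}
\item[(V1)] $V(f\lambda,f\mu;fF)=V(\lambda,\mu;F)$ for all $f\in\Gamma_{h}$.
\item[(V2)] Removing from $F$ curves which are not long does not change
$V(\lambda,\mu;F)$.
\item[(V3)] If $F=F_{1}\sqcup F_{2}$, and if $a$ precedes $b$ whenever
$a\in F_{1}$ and $b\in F_{2}$ are long and cross, then
$V(\lambda,\mu;F)\approx V(\lambda,\mu;F_{1})+V(\lambda,\mu;F_{2})$.
\item[(V4)] If $\lambda,\mu,\nu$ are distinct and $d_{a}(\mu,\nu)\leq 10$ for
all $a\in F$, then $V(\lambda,\mu;F)\approx V(\lambda,\nu;F)$ and
$V(\mu,\lambda;F)\approx V(\nu,\lambda;F)$.
\item[(V5)] If the curves in $F$ are pairwise disjoint, then
$V(\lambda,\mu;F)\approx\sum_{a\in F}y(a)\,\delta_{a}(\lambda,\mu)_{+}$.
\end{enumerate}
\end{defn}
Using (V2), we extend $V$ to sets containing only finitely many long curves.

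\begin{prop}\label{p:count}
If there is a counting function with weight $y$ and error $E$, then there is a
homogeneous quasi-homomorphism $\varphi$ on $\Gamma_{h}$ with
$D(\varphi)\leq 48E$ and $\varphi(t_{a})=y(a)$ for all $a\in\cS$.
\end{prop}
\begin{proof}
For $\eps>0$ let $F_{\eps}(\lambda,\mu)$ be the set of curves whose intersection
numbers with $\lambda$ and $\mu$ are both at least $\eps$. By
Lemma~\ref{l:finite} we can define
$$
\Phi_{\eps}(\lambda,\mu)=V(\lambda,\mu;F_{\eps}(\lambda,\mu))
-V(\mu,\lambda;F_{\eps}(\lambda,\mu)) \ ,
$$
and $\Phi_{\eps}(\lambda,\lambda)=0$. This function is invariant and
antisymmetric. We claim that for any three laminations, and for all $\eps$ small
enough in terms of them,
\begin{equation}\label{e:cocycle}
|\Phi_{\eps}(\lambda,\mu)+\Phi_{\eps}(\mu,\nu)+\Phi_{\eps}(\nu,\lambda)|
\leq 24E \ .
\end{equation}

We may assume that they are distinct. Let $F$ consist of the curves $a$ whose
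intersection numbers with all three laminations are at least $\eps$, and for
which one of the three distances $d_{a}$ is at least $40$. By
Lemma~\ref{l:finite} and (V2), this set is finite, and for small $\eps$ it can be
substituted for the sets $F_{\eps}$ in all six terms of~\eqref{e:cocycle}. Let
$F_{\lambda}\subset F$ be defined by $d_{a}(\mu,\nu)\leq 10$, and define
$F_{\mu}$ and $F_{\nu}$ symmetrically. These three subsets are disjoint. By
Lemma~\ref{l:order}, the set $Z$ of the remaining curves in $F$ consists of
pairwise disjoint curves.

No curve in $F_{\nu}$ is long for $(\lambda,\mu)$. If $a,b\in F$ and $a$ precedes
$b$ for this pair, then $a\in F_{\lambda}$ or $b\in F_{\mu}$, again by
Lemma~\ref{l:order}. So we can apply (V3) twice, to the sets $F_{\lambda}$, $Z$,
$F_{\mu}$ in this order, and then (V5) to $Z$. Doing the same for
$(\mu,\lambda)$, we find that $\Phi_{\eps}(\lambda,\mu)$ is within $6E$ of
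$$
u(\lambda,\mu)-u(\mu,\lambda)+\sum_{a\in Z}y(a)\,\delta_{a}(\lambda,\mu) \ ,
$$
where
$u(\lambda,\mu)=V(\lambda,\mu;F_{\lambda})-V(\mu,\lambda;F_{\lambda})$.
In the cyclic sum the contributions of $Z$ cancel exactly. The remaining terms
form three differences like $u(\lambda,\mu)-u(\lambda,\nu)$, and by (V4) each of
them is at most $2E$ in absolute value. This proves~\eqref{e:cocycle}.

Next fix $\lambda\in\Lambda$ and $a\in\cS$. For $n\geq 50$ put
$\mu=t_{a}^{n}\lambda$ and $\nu=t_{a}^{-n}\lambda$. The three laminations have
the same intersection number $\iota$ with $a$. Take $\eps<\iota$, and let $S$ be
the set of curves $b$ crossing $a$ with $d_{b}(\lambda,a)>5$ and
$i(\lambda,b)\geq\eps$. For $b\in S$ we have $d_{a}(\lambda,b)\leq 5$
by~\eqref{e:Be}, so that $d_{a}(\mu,b)$ and $d_{a}(\nu,b)$ exceed $5$
by~\eqref{e:twist}. Using~\eqref{e:Be} again, we obtain
$$
i(\lambda,b)<\iota<\min\{i(\mu,b),i(\nu,b)\} \qquad\text{and}\qquad
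d_{b}(\mu,\nu)\leq 10 \ .
$$
Thus $S$, $\{a\}$, $t_{a}^{n}S$ are disjoint subsets of $F_{\eps}(\lambda,\mu)$,
listed in increasing order of intersection with $\lambda$, and in decreasing
order of intersection with $\mu$. Their union contains every
$b\in F_{\eps}(\lambda,\mu)$ with $d_{b}(\lambda,\mu)\geq 40$. Indeed, if such a
curve is different from $a$, then it crosses $a$ by~\eqref{e:twist}, and one of
$d_{b}(\lambda,a)$ and $d_{b}(\mu,a)$ is at least $20$. Now (V3) and (V5),
together with (V1) for $f=t_{a}^{-n}$, show that $\Phi_{\eps}(\lambda,\mu)$ is
within $6E$ of
$$
y(a)\,\delta_{a}(\lambda,\mu)+V(\lambda,\mu;S)+V(\nu,\lambda;S)
-V(\mu,\lambda;S)-V(\lambda,\nu;S) \ .
$$
By (V4) and~\eqref{e:twist} we conclude that
\begin{equation}\label{e:value}
|\Phi_{\eps}(\lambda,t_{a}^{n}\lambda)-n\,y(a)|\leq 8E+2|y(a)| \ .
\end{equation}

The elements $f$ for which $\Phi_{\eps}(\lambda,f\lambda)$ stays bounded as
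$\eps\rightarrow 0$ form a subgroup, by~\eqref{e:cocycle}. It contains
$t_{a}^{50}$ and $t_{a}^{51}$ for every $a$, and so is all of $\Gamma_{h}$. By a
diagonal argument, the functions $f\mapsto\Phi_{\eps}(\lambda,f\lambda)$ converge
pointwise along some sequence $\eps\rightarrow 0$. The limit is a
quasi-homomorphism of defect at most $24E$. Its homogenisation $\varphi$ has at
most twice this defect, see~\cite{B,C}, and $\varphi(t_{a})=y(a)$
by~\eqref{e:value}.
\end{proof}

\subsection{Bounded weights}

\begin{prop}\label{p:bounded}
For any numbers $y_{j}\in[-1,1]$, where $0\leq j\leq h/2$, there is a homogeneous
quasi-homomorphism on $\Gamma_{h}$ of defect at most $25000\,(h-1)$ which takes
the value $y_{j}$ on the right-handed Dehn twists of type $j$.
\end{prop}
\begin{proof}
Let $y(a)=y_{j}$ for $a$ of type $j$, and set
$$
V(\lambda,\mu;F)=\sum_{a\in F}y(a)\,(M_{a}(\lambda,\mu)-50)_{+} \ .
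$$
Conditions (V1)--(V3) hold without error. As there are at most $3h-3$ disjoint
curves, (V5) holds with error $52(3h-3)$. In either half of (V4), each summand
changes by at most $14$, by~\eqref{e:M}. If it changes at all, then both values
of $M_{a}$ involved exceed $36$. They are then equal to $N_{a}(\lambda,\mu)$ and
$N_{a}(\lambda,\nu)$, and they are different. By Proposition~\ref{p:key}, applied
twice, this happens for at most $36(h-1)$ curves. Thus $V$ is a counting function
with error $504(h-1)$, and Proposition~\ref{p:count} applies.
\end{proof}

\subsection{A large weight on one type}

Here Proposition~\ref{p:key} would allow too many exceptions. Instead we measure
the twisting along a curve by means of its neighbours in a chain, an idea related
to the modified projections of~\cite{BBF1}. We then optimise over chains, in the
spirit of the counting functions of Epstein--Fujiwara~\cite{EF}.

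\begin{prop}\label{p:single}
For $1\leq j\leq h/2$ there is a homogeneous quasi-homomorphism on $\Gamma_{h}$
of defect at most $20000\,(h-1)$ which takes the value $p_{j}$ on the
right-handed Dehn twists of type $j$, and vanishes on the Dehn twists of all
other types.
\end{prop}
\begin{proof}
Let $\cO$ be a finite set of pairwise crossing curves. By Lemma~\ref{l:order},
those with $M_{a}(\lambda,\mu)\geq 13$ are totally ordered by precedence. To an
increasing sequence $a_{1},\ldots,a_{m}$ of such curves, which may be empty,
assign the score
$$
\sum_{i=1}^{m}\left(M_{a_{i}}(a_{i-1},a_{i+1})-100\right) \ ,
\qquad\text{where } a_{0}=\lambda \ , \ a_{m+1}=\mu \ .
$$
Let $v(\lambda,\mu;\cO)$ be the maximal score. By Lemma~\ref{l:order}
and~\eqref{e:M}, the term belonging to $a_{i}$ is within $12$ of
$\delta_{a_{i}}(\lambda,\mu)-100$, whatever its neighbours are.

We check the five conditions for $v$, on sets of pairwise crossing curves.
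Invariance is clear. If $a_{i}$ is not long, its term is less than $-48$, and
deleting it changes each of the two adjacent terms by at most $24$. So optimal
sequences contain only long curves, which gives (V2). Cutting a sequence in two,
or concatenating two sequences, affects at most two terms. This gives (V3) with
error $48$. Under the hypothesis of (V4), an optimal sequence for $(\lambda,\mu)$
is also allowed for $(\lambda,\nu)$, because its curves have
$\delta_{a}(\lambda,\nu)\geq 30$, and in both cases the order is that of
increasing intersection with $\lambda$. Only the last term changes, and by at
most $14$. The same holds with $\mu$ and $\nu$ interchanged. For $(\mu,\lambda)$
and $(\nu,\lambda)$ the order is that of decreasing intersection with $\lambda$,
and only the first term changes. Finally,
$v(\lambda,\mu;\{a\})=(M_{a}(\lambda,\mu)-100)_{+}$ is within $102$ of
$\delta_{a}(\lambda,\mu)_{+}$.

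Now define
$$
V(\lambda,\mu;F)=\sum_{\Delta}v(\lambda,\mu;F\cap\cO_{\Delta}) \ ,
$$
where $\Delta$ runs over the $4h-4$ triangles of $\lambda$. By
Lemma~\ref{l:tri}, the triangles of $\mu$ give the same sum. Therefore all four
quantities in (V4) can be computed with the triangles of $\lambda$, and
(V1)--(V4) follow by summation. In (V5) each $F\cap\cO_{\Delta}$ has at most one
element, and every curve of type $j$ in $F$ occurs $p_{j}$ times. So $V$ is a
counting function with the required weight, and with error $102(4h-4)$. We
conclude by Proposition~\ref{p:count}.
\end{proof}

\section{Mapping class groups}\label{s:map}

The inequality~\eqref{e:old} extends work of Endo--Kotschick~\cite{EK},
Korkmaz~\cite{Kork} and Braungardt--Kotschick~\cite{BK}, all of which rests on
Seiberg--Witten theory. The approach of Bestvina--Bromberg--Fujiwara~\cite{BBF2}
allows arbitrary signs, but passes through a subgroup of finite index depending
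on the genus. They note that this can be avoided for a twist of type $h/2$, which
gives a uniform bound in that case. The quasi-homomorphisms of the previous
section give the following:

\begin{thm}\label{t:main}
Let $g\in\Gamma_{h}$, with $h\geq 2$, be a product of arbitrary powers of Dehn
twists along disjoint essential curves, and let $k_{j}$ be the sum of the
exponents of the twists of type $j$. If some $k_{j}$ is non-zero, then for all
$n\geq 1$
\begin{equation}\label{e:bound}
\min\left\{c(g^{n}),\tfrac{1}{2}\,t(g^{n})\right\}\geq\frac{1}{2}
+\frac{n}{10^{5}\,h}\left(\sum_{j}|k_{j}|+\max_{j}\, j\,|k_{j}|\right) \ .
\end{equation}
\end{thm}
\begin{proof}
Take the quasi-homomorphism of Proposition~\ref{p:bounded} for which $y_{j}$ is
the sign of $k_{j}$. Choose $l\geq 1$ maximising $l|k_{l}|$, and add the
quasi-homomorphism of Proposition~\ref{p:single} for the type $l$, multiplied by
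the sign of $k_{l}$. The sum $\varphi$ has $2D(\varphi)\leq 10^{5}h$. Being
homogeneous, it is additive on commuting elements. Hence
$$
\varphi(g)=\sum_{j}|k_{j}|+p_{l}|k_{l}|\geq L(g) \ ,
$$
and~\eqref{e:bound} follows from~\eqref{e:basic}.
\end{proof}

We turn to upper bounds. For a single twist, Monden~\cite{Mo} proved
$\Vert t_{a}\Vert_{C}\leq 1/(10h-10)$ if $a$ is non-separating, and
$\Vert t_{a}\Vert_{C}\leq 1/(2\lfloor h/j\rfloor)$ if $a$ has type $j\geq 2$.
The latter bound comes from using lantern relations in many disjoint subsurfaces
at once. For multitwists we nest such subsurfaces inside each other. Put
$k_{j}=0$ for $j>h/2$, and define
$$
U(g)=|k_{0}|+\max_{J\geq 1}\left(J\cdot\sum_{i\geq 1}\
\max_{iJ\leq j<(i+1)J}|k_{j}|\right) \ ,
$$
where $J$ runs over the positive integers. This is a norm of the vector
$k=(k_{j})$, and we also denote it by $U(k)$.

\begin{thm}\label{t:upper}
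There is an absolute constant $K$ such that every multitwist $g\in\Gamma_{h}$
satisfies
$$
2\Vert g\Vert_{C}\leq\Vert g\Vert_{T}\leq K\cdot\frac{U(g)}{h} \ .
$$
For $h\geq 5$ one can take $K=384$.
\end{thm}
\begin{proof}
The first inequality is Proposition~1 of~\cite{K}. Recall that $\Gamma_{h}$ is
generated by torsion elements. Replacing a factor $t_{a}^{p}$ of a product by
$ft_{a}^{p}f^{-1}$ changes the torsion length by at most $2t(f)$, independently
of $p$. We can therefore move all twists to a fixed system of disjoint curves,
one of each type, without changing the stable length. So $\Vert g\Vert_{T}$
depends only on $k$. It is homogeneous and subadditive in $k$, and extends to a
seminorm $\Vert k\Vert$ on real vectors. For each fixed $h$ this seminorm is
bounded by a multiple of $U$, so we may assume $h\geq 5$.

By a \emph{piece} we mean a subsurface of genus $2$ with two boundary components,
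one of which is marked. We claim that for any family of $m$ disjoint pieces, a
product of the twists along the marked curves with exponents $\pm 1$ has torsion
length at most $6$. This is the usual way of getting involutions from the lantern
relation, compare~\cite{BrFa}, carried out in all pieces simultaneously. A piece
with marked curve $a$ is the union of two four-holed spheres along three curves
$a_{1},a_{2},a_{3}$. With indices modulo $3$, the lantern relation in the sphere
adjacent to $a$ reads
$$
t_{a}=(t_{b_{1}}t_{a_{2}}^{-1})(t_{b_{2}}t_{a_{3}}^{-1})
(t_{b_{3}}t_{a_{1}}^{-1}) \ ,
$$
where $b_{l}$ cuts off $a$ and $a_{l}$. The union $b_{l}\cup a_{l+1}$ does not
separate the piece. Thus our product has three factors of the form
$t_{X}t_{Y}^{-1}$, where $t_{X}$ and $t_{Y}$ are the products of the twists along
disjoint systems $X$ and $Y$ of $m$ curves each, and $X\cup Y$ does not separate
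$\Sigma_{h}$. All such pairs of systems are equivalent under diffeomorphisms, so
there is an orientation-preserving involution $f$ interchanging $X$ and $Y$. Then
$t_{X}t_{Y}^{-1}=(t_{X}ft_{X}^{-1})\cdot f$, which proves the claim.

By homogeneity it suffices to show that $U(k)<h/8$ implies
$\Vert k\Vert\leq 48$. Split $k$ into four vectors, supported on $\{0\}$ and on
the three residue classes modulo $3$ of the positive integers. Split each of
these into an integral vector, obtained by rounding towards zero, and a remainder
with entries in $[-1,1]$. We show that each of the eight resulting vectors has
seminorm at most $6$.

A subsurface of genus $3$ with one boundary component contains a piece with
non-separating marked curve. There are $\lfloor h/3\rfloor$ disjoint subsurfaces
of this kind, which takes care of the two vectors supported on $\{0\}$.

For $j_{1}<\ldots<j_{r}$ in one residue class, a \emph{tower} with these levels
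is a subsurface of genus $j_{r}+2$ with one boundary component, together with
nested curves in it which bound the genera
$j_{1},j_{1}+2,\ldots,j_{r},j_{r}+2$. It contains $r$ disjoint pieces, whose
marked curves have the types $j_{1},\ldots,j_{r}$. As $h/2+2<h$, any single tower
with $j_{r}\leq h/2$ fits into $\Sigma_{h}$. So the vectors with entries $\pm 1$
on one residue class have seminorm at most $6$. By convexity, so do the
remainders.

Finally consider one of the three remaining integral vectors, and let $m_{j}$ be
the absolute values of its entries. For $q=1,2,\ldots$ we want a tower with the
set of levels $\{j\mid m_{j}\geq q\}$, such that all the pieces of all the towers
are disjoint. We place the towers in this order. At each stage, call the
components of the complement of the pieces already placed the \emph{regions}. All
boundary curves are separating, so the genera of the pieces and the regions add
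up to $h$. A new tower creates one region just inside each of its levels, and
lowers the genus of the region into which it is put.

Let $J$ be the top level of tower $q$. This tower can be placed unless every
region has genus at most $J+1$. Suppose that this is the case, and consider an
earlier tower, with levels $j_{1}<\ldots<j_{r}$. The piece at level $j_{l}$ and
the region just inside it have total genus at most
$\min\{j_{l}-j_{l-1},J+3\}$, where $j_{0}=-2$. Hence the levels in any one
interval $[iJ,(i+1)J)$, with $i\geq 0$, account for genus at most
$(J+3)+(J-1)\leq 4J$. Let $w_{p}$ be the number of such intervals with $i\geq 1$
which contain a level of tower $p$. Then $w_{p}\geq 1$ for $p\leq q$, so an
earlier tower accounts for genus at most $4J(w_{p}+1)\leq 8Jw_{p}$. The outermost
region has genus at most $J+1\leq 8Jw_{q}$. Altogether,
$$
h\leq 8J\sum_{p\leq q}w_{p}\leq 8J\sum_{i\geq 1}\ \max_{iJ\leq j<(i+1)J}m_{j}
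\leq 8U(k)<h \ ,
$$
a contradiction. So all the towers can be placed, and the claim about pieces
gives the bound $6$.
\end{proof}

In particular both stable lengths vanish when all the $k_{j}$ do, so that
Theorem~\ref{t:main} covers every multitwist for which a linear lower bound
exists. To compare the two theorems, say that $g$ has \emph{oscillation at most
$r$} if the positive integers can be divided into intervals on which $|k_{j}|$ is
monotone, with at most $r$ of these intervals beginning in any range $[u,2u)$.
Every multitwist has oscillation at most $h$.

\begin{cor}\label{c:sharp}
There is an absolute constant $K'$ such that every multitwist $g\in\Gamma_{h}$ of
oscillation at most $r$ satisfies
$$
\frac{L(g)}{10^{5}\,h}\leq\Vert g\Vert_{C}\leq\frac{1}{2}\Vert g\Vert_{T}
\leq K'\log(2r)\cdot\frac{L(g)}{h} \ .
$$
\end{cor}
\begin{proof}
We have to bound $U(g)$ in terms of $L(g)$. Fix $J$, and write
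$I_{i}=[iJ,(i+1)J)$. If $i\geq 2$ and $|k_{j}|$ is monotone on
$I_{i-1}\cup I_{i}\cup I_{i+1}$, then $J\max_{I_{i}}|k_{j}|$ is at most the sum
of the $|k_{j}|$ over $I_{i-1}\cup I_{i+1}$. Such indices contribute at most
$2L(g)$ in total. Every index $i$ contributes at most $L(g)/i$. For $s\geq 1$, at
most $9r$ of the indices in $[2^{s},2^{s+1})$ fail the monotonicity condition,
since the intervals concerned lie in $[2^{s-1}J,2^{s+2}J)$. Therefore
$$
U(g)\leq L(g)\cdot\Bigl(4+\sum_{s\geq 1}\min\{1,9r\cdot 2^{-s}\}\Bigr) \ ,
$$
and the factor in brackets is bounded by a constant multiple of $\log(2r)$.
\end{proof}

\begin{ex}
Let $s_{j}$, for $1\leq j\leq h/2$, be disjoint curves with $s_{j}$ of type $j$.
For $p\leq q$ and any choice of signs, the multitwist
$$
g=t_{s_{p}}^{\pm 1}\,t_{s_{p+1}}^{\pm 1}\cdots t_{s_{q}}^{\pm 1}
$$
has oscillation at most $3$, and $q\leq L(g)\leq 2q$. So both of its stable
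lengths are of order $q/h$, even if the total exponent is zero. For
$q=\lfloor h/2\rfloor$ they lie between two positive constants which depend
neither on the genus nor on the signs.
\end{ex}

\begin{rem}\label{r:open}
Our results fall short of a complete answer in two respects. First, the constant
$10^{5}$ is crude, and for right-handed products without separating curves of
very large type~\eqref{e:old} remains numerically stronger than~\eqref{e:bound}.
Second, we have not been able to close the logarithmic gap in
Corollary~\ref{c:sharp}. If $k_{j}=\lfloor h/j\rfloor$ for the positive multiples
$j\leq h/2$ of $\lfloor\sqrt{h}\rfloor$, and $k_{j}=0$ otherwise, then $L(g)/h$
is bounded, while $U(g)/h$ has order $\log h$. We do not know whether the stable
lengths of these multitwists stay bounded as $h$ grows.
\end{rem}

\end{document}
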